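\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\Ac{\mathcal{A}} \def\Fc{\mathcal{F}} \def\Pc{\mathcal{P}}
\def\Uc{\mathcal{U}} \def\Wc{\mathcal{W}}
\def\C{\mathbb{C}} \def\disk{\mathbb{D}} \def\uc{\mathbb{S}}
\def\eps{\varepsilon} \def\al{\alpha} \def\om{\omega} \def\la{\lambda}
\def\ol{\overline} \def\sm{\setminus} \def\0{\varnothing}
\def\thu{\mathrm{TH}} \def\bd{\mathrm{Bd}} \def\phd{\mathrm{PHD}}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Cubic polynomials and Harnack's inequality]
{Quadratic-like restrictions of cubic polynomials via Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

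\begin{abstract}
A cubic polynomial with a non-repelling fixed point may lie outside the
closure of the Principal Hyperbolic Domain. Blokh, Oversteegen, Ptacek
and Timorin classified such polynomials according to whether they are
quadratic-like around the fixed point. We give a shorter, self-contained
proof. Its main step is Harnack's inequality for the distance from an
attracting basin to its second preimage. One clause, about hypothetical
queer components, is obtained in its original form only under a
connectedness assumption that is implicit in the original proof, and
unconditionally in a modified form.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about cubic polynomials with a non-repelling fixed point.
As usual, $J(f)$ and $K(f)$ are the Julia set and the filled Julia set of
a polynomial $f$. In degree two the picture is classical. Polynomials with
an attracting fixed point fill the part of the Mandelbrot set inside the
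Main Cardioid. The closure of this region contains every quadratic
polynomial with a non-repelling fixed point, that is, every
$\la z+z^2$ with $|\la|\le 1$, up to affine conjugacy.

The cubic counterpart of this region is the \emph{Principal Hyperbolic
Domain} $\phd_3$. It is formed by the affine conjugacy classes $[f]$ of
cubic polynomials with both critical points in the immediate basin of
one attracting fixed point; then $J(f)$ is a Jordan curve. This time the
closure misses many polynomials with a non-repelling fixed point, and one
expects those to behave like $\la z+z^2$ around that point. To say what
is known, we adopt the terminology of \cite{bopt16}.

Let $\Fc$ be the family
$$
f_{\la,b}(z)=\la z+bz^2+z^3,\qquad \la,b\in\C,
$$
and let $\Fc_\la$ be its slice with fixed $\la$, identified with the
$b$-plane. We always assume that $|\la|\le 1$. The set
$\Pc_\la=\{f\in\Fc_\la: [f]\in\ol\phd_3\}$ is compact, and its elements
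have connected Julia sets. Maps in $\Fc_\la\sm\Pc_\la$, and components of
this set, are called \emph{potentially renormalizable}.

\begin{dfn}
A \emph{quadratic-like map} \cite{DH} is a proper holomorphic map
$U^*\to V^*$ of degree two between Jordan domains with
$\ol{U^*}\subset V^*$. Its \emph{filled Julia set} consists of the points
that can be iterated forever. A polynomial $f\in\Fc$ is \emph{immediately
renormalizable} if it has a quadratic-like restriction with $0\in U^*$.
\end{dfn}

Put $\Ac=\{g\in\Fc:|g'(0)|<1\}$, and let $A(g)$ be the immediate basin of
$0$ for $g\in\Ac$. Near a potentially renormalizable $f$, the critical
points are holomorphic functions $\om_1,\om_2$ on $\Fc$, labeled so that
$\om_1(g)\in A(g)$ and $\om_2(g)\notin A(g)$ for $g\in\Ac$; see
Subsection~\ref{ss:princ}.

\begin{dfn}[\cite{bopt16}]
A \emph{deformation} of a point $z$ is a holomorphic function $\zeta$ on a
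neighborhood of $f$ in $\Fc$ such that $\zeta(f)=z$, the identity
$g^{\circ n}(\zeta(g))=\om_1(g)$ holds for some $n\ge0$, and
$\zeta(g)\in A(g)$ whenever $g\in\Ac$. Let $Z_n(f)$ be the set of points of
$f^{-n}(\om_1(f))$ that have a deformation, and put
$X(f)=\bigcap_{m}\ol{\bigcup_{n\ge m}Z_n(f)}$.
\end{dfn}

\begin{dfn}[\cite{bopt18}]
A bounded potentially renormalizable component is of \emph{Siegel capture
type} if each of its maps has a Siegel disk around $0$ and a critical
point eventually mapped into this disk. It is of \emph{queer type} if, for
each of its maps $f$, the set $J(f)$ is connected, contains $\om_2(f)$,
has positive area and carries an invariant line field.
\end{dfn}

\begin{thm}[{\cite[Theorem C]{bopt16}}]\label{t:old}
Let $f$ lie in a component $\Wc$ of $\Fc_\la\sm\Pc_\la$. There are the
following alternatives.
\begin{enumerate}
\item $\Wc$ is unbounded, and $f$ is immediately renormalizable.
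\item $\Wc$ is bounded of Siegel capture type, and $f$ is not immediately
renormalizable.
\item $\Wc$ is bounded of queer type. Either \emph{(a)} the orbit of
$\om_2(f)$ avoids $X(f)$ and $f$ is immediately renormalizable, or
\emph{(b)} $\om_2(f)\in X(f)$ and $f$ is not immediately renormalizable.
\end{enumerate}
A quadratic-like restriction of $f$ around $0$ is hybrid equivalent to
$\la z+z^2$.
\end{thm}

The proof in \cite{bopt16} builds a holomorphic motion of $X(f)$, in the
spirit of \cite{BH,Z}. It relies on the description of the slices of
$\phd_3$ in \cite{PT}, on a fixed point theorem for plane continua
\cite{bfmot}, and on the main theorems of two companion papers
\cite{bopt14,bopt18}. Alternative (2) was later ruled out in \cite{bcot}.
Conjecturally there are no bounded components at all. We use none of
these results.

\section{Main results}\label{s:main}

We measure renormalizability by a single number. For $f=f_{\la,b}$ and
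$\eps>0$ put
$$
f_\eps=f_{e^{-\eps}\la,\,b}\in\Ac .
$$
If $f$ is potentially renormalizable and $\eps$ is small, then $g=f_\eps$
has degree two on $A(g)$. Hence $g^{-1}(A(g))$ has one more component
$A'(g)$, on which $g$ is univalent. Set
$$
\delta(g)=\operatorname{dist}(A(g),A'(g)).
$$
Section~\ref{s:pot} deduces the following from Harnack's inequality.

\begin{thmA}
If $\liminf_{\eps\to0}\delta(f_\eps)>0$ for one map $f$ of a potentially
renormalizable component, then the same is true for all its maps.
\end{thmA}

A continuum $C$ is \emph{doubling} for $f$ if $f(C)\subset C$ and each
point of $C$ has at least two preimages in $C$, counted with multiplicity.
In Section~\ref{s:ql} we prove the next criterion.

\begin{thmB}
Let $C$ be a doubling continuum for a cubic polynomial $f$. Suppose that
some critical value lies outside $\thu(C)$, and that
\begin{itemize}
\item[$(*)$] every orbit in the Fatou set that converges to a cycle in $C$
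eventually enters $\thu(C)$.
\end{itemize}
Then $\thu(C)$ is the filled Julia set of a quadratic-like restriction
of~$f$.
\end{thmB}

A \emph{limit basin} of a potentially renormalizable map $f$ is a
Hausdorff limit of the sets $\ol{A(f_\eps)}$ along a sequence $\eps\to0$.
It is a doubling continuum containing $X(f)$. Our main theorem is proved in
Section~\ref{s:proof}.

\begin{thmC}
Let $|\la|\le1$, let $f$ lie in a component $\Wc$ of $\Fc_\la\sm\Pc_\la$,
and let $Y$ be any limit basin of $f$.
\begin{enumerate}
\item If $\Wc$ is unbounded, then $f$ is immediately renormalizable.
\item If $\Wc$ is bounded, then it is of queer type, and either
\begin{enumerate}
\item the orbit of $\om_2(f)$ avoids $Y$, hence also $X(f)$, and $f$ is
immediately renormalizable, or
\item $\om_2(f)\in Y$ and $f$ is not immediately renormalizable. In this
case $\om_2(f)\in X(f)$, provided that $X(f)$ is a continuum.
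\end{enumerate}
\end{enumerate}
A quadratic-like restriction of $f$ around $0$ is hybrid equivalent to
$\la z+z^2$.
\end{thmC}

This gives all of Theorem~\ref{t:old}, with one exception. In case (3b)
\emph{we prove that $\om_2(f)\in X(f)$ only when $X(f)$ is a continuum}.
The original proof needs the same hypothesis: at this point it applies
Lemma 4.2 and Theorem B of \cite{bopt16}, both stated for continua, to
$X(f)$ and its hull. We found no proof there that $X(f)$ is connected in a
bounded component, and we do not have one. Limit basins are connected by
construction, so with $Y$ in place of $X(f)$ no hypothesis is needed.

The new ingredients are Theorem A and the limit basins, which replace the
construction of the motion of $X(f)$. Other ideas are borrowed. Theorem B
is a version of \cite[Theorem B]{bopt16} and follows its proof, in which
some ideas are credited to Lyubich; see \cite{Lev} for related criteria.
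Moving a captured critical orbit into an attracting basin is done in
\cite{bopt18} for parabolic points and in \cite{bcot} for Siegel points.
The use of the Pommerenke--Levin--Yoccoz inequality comes from
\cite{bopt14}. Lemma~\ref{l:capture} is the capture lemma of
\cite{bopt16}, proved here by a count in the manner of Goldberg and Milnor
\cite{GM}. The line field is constructed as in \cite{MSS,Z}.

\medskip

{\footnotesize \emph{Notation and Preliminaries:} $\disk$ is the unit
disk, $\uc$ is the unit circle, $\bd$ stands for boundary, and
$f^{\circ n}$ is the $n$-th iterate. A \emph{continuum} is a compact
connected set with more than one point. The hull $\thu(C)$ is the union of
$C$ and its bounded complementary components; $C$ is \emph{full} if
$C=\thu(C)$. We freely use the standard theory in \cite{Mil}, including
Sullivan's theorem and the classification of Fatou components. Other
results are stated where they are needed.\par}

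\section{Potentially renormalizable polynomials}\label{s:pot}

\subsection{The principal critical point}\label{ss:princ}

We recall from \cite{bopt16} why $\om_1$ is well defined. Let
$f=f_{\la,b}\notin\Pc_\la$. Its critical points are distinct, since
otherwise the unicritical maps $f_{r^2\la,rb}$, $r<1$, would have classes in
$\phd_3$. On a small convex neighborhood $\Uc$ of $f$, they are thus
holomorphic functions, and exactly one of them lies in $A(g)$ for
$g\in\Uc\cap\Ac$. Lying in $A(g)$ is an open condition and $\Uc\cap\Ac$ is
connected, so it is always the same one.

\subsection{Harnack's inequality}

\begin{lem}\label{l:model}
Let $D$ be a domain compactly contained in $\Fc_\la\sm\Pc_\la$. For small
$\eps>0$ put $\mu=e^{-\eps}\la$ and $B_\eps(z)=z(z+\mu)/(1+\bar\mu z)$.
There are conformal isomorphisms $\Phi_{\eps,h}:\disk\to A(h_\eps)$,
$h\in D$, that conjugate $B_\eps$ to $h_\eps$ and depend holomorphically on
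$h$. They are bounded uniformly in $\eps$ and $h$.
\end{lem}

\begin{proof}
For small $\eps$, no $h_\eps$ with $h\in D$ has its class in $\phd_3$. So
$h_\eps|_{A(h_\eps)}$ is conformally conjugate to a Blaschke product of
degree two fixing $0$ with multiplier $\mu$. A unique rotation conjugates
this product to $B_\eps$. This defines $\Phi=\Phi_{\eps,h}$, with values in
the uniformly bounded sets $K(h_\eps)$.

If $\mu=0$, then $\Phi'(0)=1/b$. Otherwise
$\Phi'(0)=\kappa_h(\om_1(h_\eps))/\kappa(c)$, where $\kappa_h$ and $\kappa$
are the Koenigs functions of $h_\eps$ and $B_\eps$ with derivative $1$ at
$0$, and $c\in\disk$ is the critical point of $B_\eps$. In both cases
$\Phi'(0)$ is holomorphic in $h$. The conjugacy equation determines the
other Taylor coefficients recursively, so they are holomorphic too. By the
uniform bound, so is $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take two maps $f,\tilde f$ in the component and a domain $D$ as in
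Lemma~\ref{l:model} containing both. For $w\in\disk$, let $z_1,z_2$ be its
$B_\eps$-preimages. The roots of $h_\eps(z)=\Phi_{\eps,h}(w)$ add up to
$-b$, where $h=f_{\la,b}$. Hence the root in $A'(h_\eps)$ is
$$
\Psi_{\eps,h}(w)=-b-\Phi_{\eps,h}(z_1)-\Phi_{\eps,h}(z_2),
$$
and $\Psi_{\eps,h}(\disk)=A'(h_\eps)$. Let $M$ exceed the diameters of all
$K(h_\eps)$. For all $z,w\in\disk$ the function
$$
h\mapsto\log\frac{M}{|\Phi_{\eps,h}(z)-\Psi_{\eps,h}(w)|}
$$
is positive and harmonic on $D$. Apply Harnack's inequality and take the
supremum over $z,w$. We get
$$
\log\frac M{\delta(\tilde f_\eps)}\le k\log\frac M{\delta(f_\eps)},
$$
where $k$ depends only on $D$, $f$ and $\tilde f$.
\end{proof}

\subsection{Limit basins}

\begin{lem}\label{l:petal}
For each $f\in\Fc_\la$ there is an open set $P$ with $f(P)\subset P$ such
that:
\begin{enumerate}
\item every orbit in the Fatou set that converges to $0$, or falls into a
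Siegel disk around $0$, enters $P$;
\item every compact subset of $P$ lies in $A(f_\eps)$ for all small
$\eps>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $P=A(f)$ if $0$ is attracting and $P=\0$ if it is a Cremer point. In
the other cases we use a local coordinate $w$ at $0$ and write
$f_\eps(w)=\la we^{\ell(w,\eps)}$. Here $\ell$ is holomorphic and
$\ell(0,\eps)=-\eps$.

In the Siegel case, let $P$ be the Siegel disk and $w$ the linearizing
coordinate. On a closed invariant subdisk,
$\ell=\eps a(w)+O(\eps^2)$ with $a(0)=-1$. For fixed $N$ this gives
$$
\log\frac{f_\eps^{\circ N}(w)}{\la^Nw}=\eps\sum_{j<N}a(\la^jw)+O(\eps^2).
$$
The rotation is irrational, so $\frac1N\sum_{j<N}a(\la^jw)\to-1$ uniformly.
Thus $|f_\eps^{\circ N}(w)|\le e^{-\eps}|w|$ for a suitable $N$ and all
small $\eps$, and the subdisk lies in $A(f_\eps)$.

In the parabolic case, choose $w$ so that $\ell(w,0)=-w^m+O(w^{m+1})$ with
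$\la^m=1$. Then $\ell=-w^m-\eps+O(s|w|)$, where $s=|w|^m+\eps$. Let $w\ne0$
and $\eps\ge0$ be small, and let $\theta=\arg w^m$ satisfy
$|\theta|\le\pi/3$. For $w_1=f_\eps(w)$ and $\theta_1=\arg w_1^m$, the real
and imaginary parts of $\ell$ give
$$
|w_1|\le(1-s/8)|w|,\qquad \theta_1=\theta-m|w|^m\sin\theta+O(s|w|).
$$
Hence $|\theta_1|\le|\theta|+M(|w|-|w_1|)$ for any large constant $M$. So
the set
$$
P=\{w\ne0:\ |\arg w^m|+M|w|<\pi/3\}
$$
is forward invariant under $f_\eps$ for all small $\eps\ge0$, and orbits in
it tend to $0$. Each component of $P$ has $0$ on its boundary, which gives
(2). Along an $f$-orbit that tends to $0$ without hitting it,
$\arg w^m\to0$. This gives (1).
\end{proof}

Let $Y$ be a limit basin of a potentially renormalizable map $f$. It is
compact and connected, and it contains $0$, $\om_1(f)$ and $P$. Since
$\om_1(f)\ne0$ or $P\ne\0$, it is a continuum. It is doubling, because
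$f_\eps$ maps $A(f_\eps)$ onto itself with degree two. For any deformation
$\zeta$ we have $\zeta(f_\eps)\in A(f_\eps)$, and so $X(f)\subset Y$.

\begin{lem}\label{l:finite}
Fix $N$ and $\rho$ with $|\rho|\le1$. Only finitely many $f\in\Fc_\la$ have
a point $p\ne0$ with $f^{\circ N}(p)=p$ and $(f^{\circ N})'(p)=\rho$.
\end{lem}

\begin{proof}
The set of such $b$ is constructible, hence finite or cofinite. By the
Fatou--Shishikura inequality \cite{DH,Shi}, a polynomial has no more
non-repelling cycles in $\C$ than non-escaping critical points. For large
$|b|$ a critical point escapes, so $0$ is the only such cycle.
\end{proof}

\begin{lem}\label{l:neutral}
A limit basin contains no non-repelling periodic point other than $0$.
\end{lem}

\begin{proof}
Let $p\ne0$ be such a point, of period $N$, in
$Y=\lim\ol{A(f_{\eps_k})}$. Choose $z_k\in\disk\sm\{0\}$ with
$\Phi_{\eps_k,f}(z_k)\to p$. Along a subsequence, the functions
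$y_k(h)=\Phi_{\eps_k,h}(z_k)$ converge to a holomorphic function $y(h)$ on
a disk around $f$. We may assume that $y\ne0$ on this disk. Since $z_k$ is
not periodic under $B_{\eps_k}$, the function
$h_{\eps_k}^{\circ N}(y_k(h))-y_k(h)$ has no zeros. Its limit vanishes at
$f$. By Hurwitz's theorem, $h^{\circ N}(y(h))=y(h)$ for all $h$.

The point $y(h)$ is never attracting. Otherwise some neighborhood of it
would miss $A(g)$ for all $g\in\Ac$ near $h$, whereas
$y_k(h)\in A(h_{\eps_k})$. So its multiplier has modulus at least $1$, with
equality at $f$, and is therefore constant. This contradicts
Lemma~\ref{l:finite}.
\end{proof}

\section{Quadratic-like restrictions}\label{s:ql}

Under a polynomial, the preimage of a full continuum is a finite union of
disjoint full continua. Each of them covers it with degree one plus the
number of critical points it contains.

\begin{proof}[Proof of Theorem B]
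Put $K^*=\thu(C)$, and let $E$ be the component of $f^{-1}(K^*)$ containing
$C$. Its degree is at least two, and it is not three because $K^*$ misses a
critical value. Hence $E\cap f^{-1}(C)=C$. It follows that
$\bd(E)\subset C\subset E$, so $E=K^*$.

Let $\phi:\C\sm\ol\disk\to\C\sm K^*$ be a Riemann map. By the above,
$F=\phi^{-1}\circ f\circ\phi$ is a covering of degree two between annuli
with inner boundary $\uc$. By reflection, it extends across $\uc$ and
restricts to an analytic covering of $\uc$ of degree two without critical
points.

Suppose that $F$ has a non-repelling cycle in $\uc$. Its multiplier is
positive, so it is attracting or parabolic. By symmetry, it attracts an
open set outside $\ol\disk$. The $\phi$-image of this set lies in the Fatou
set of $f$, and its orbits approach $K^*$ without entering it. They cannot
fall into a Siegel disk, where all points are recurrent. So they converge
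to a cycle in $\bd(K^*)\subset C$, contrary to $(*)$.

By a theorem of Ma\~n\'e \cite{Ma}, a $C^2$ circle covering of degree two
with no critical points and only repelling cycles is expanding. Thus
$|(F^{\circ N})'|>2$ on $\uc$ for some $N$. The function
$u=\sum_{j<N}\log|F^{\circ j}|$ vanishes on $\uc$ and has positive radial
derivative there. Just outside $\uc$,
$$
u(F(z))-u(z)=\log|F^{\circ N}(z)|-\log|z|>0 .
$$
For small $t>0$, let $V^*$ be the Jordan domain bounded by
$\phi(\{u=t\})$, and let $U^*$ be the component of $f^{-1}(V^*)$ containing
$K^*$. The inequality shows that $\ol{U^*}\subset V^*$ and that all points
of $U^*\sm K^*$ eventually leave $U^*$.
\end{proof}

\begin{lem}\label{l:trap}
Let $g\in\Ac$, and let $U\ni0$ be a domain with $g(\bd(U))\cap U=\0$. Then
$A(g)\subset U$.
\end{lem}

\begin{proof}
Let $A_0\subset U$ be a small disk around $0$, and let $A_{n+1}$ be the
component of $g^{-1}(A_n)$ containing $0$. If $A_n\subset U$, then
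$A_{n+1}$ misses $\bd(U)$ and so lies in $U$. Finally,
$A(g)=\bigcup A_n$.
\end{proof}

\begin{cor}\label{c:crit}
Let $Y$ be a limit basin of a potentially renormalizable map $f$, and put
$v=f(\om_2(f))$.
\begin{enumerate}
\item The map $f$ is immediately renormalizable if and only if
$v\notin\thu(Y)$. In this case $\thu(Y)$ is the filled Julia set of a
quadratic-like restriction.
\item If $\liminf_{\eps\to0}\delta(f_\eps)>0$, then $v\notin\thu(Y)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Lemmas~\ref{l:neutral} and~\ref{l:petal} give $(*)$ for $Y$. So
Theorem B applies if $v\notin\thu(Y)$. Conversely, let $f:U^*\to V^*$ be
quadratic-like with $0\in U^*$. By Lemma~\ref{l:trap},
$A(f_\eps)\subset U^*$ for small $\eps$. Hence $Y\subset\ol{U^*}$, and
$Y\subset U^*$ by invariance. The only critical point in $U^*$ is then
$\om_1(f)$. If $v$ were in $V^*$, it would have two preimages in $U^*$ and
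a double one outside. So $v\notin V^*\supset\thu(Y)$.

(2) Pass to a subsequence along which $\ol{A'(f_\eps)}$ has a limit $Y'$.
Then $f^{-1}(Y)$ is the disjoint union of $Y$ and $Y'$, and every point of
$Y$ has preimages in both. If $v\in\thu(Y)$, then $\thu(Y)$ contains both
critical values, so its preimage is a full continuum. The boundary
$f^{-1}(\bd(\thu(Y)))$ of this continuum is connected. But it lies in
$Y\cup Y'$ and meets both sets, a contradiction.
\end{proof}

\section{Proof of Theorem C}\label{s:proof}

The unbounded component can be dealt with at once.

\begin{cor}\label{c:unb}
Every map in the unbounded component of $\Fc_\la\sm\Pc_\la$ is immediately
renormalizable.
\end{cor}

\begin{proof}
Take $f=f_{\la,b}$ in this component with $|b|\ge4$. On $\uc$ we have
$|f_\eps|\ge|b|-2\ge2$, so $A(f_\eps)\subset\disk$ by Lemma~\ref{l:trap}.
The three preimages of a point add up to $-b$, so $|z|\ge2$ on
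$A'(f_\eps)$. Thus $\delta(f_\eps)\ge1$. Apply Theorem A and
Corollary~\ref{c:crit}.
\end{proof}

For bounded components we need three facts about external rays of a monic
cubic polynomial $h$ with connected Julia set.
\begin{itemize}
\item[(R1)] Periodic rays land at repelling or parabolic points. A
repelling fixed point $p$ of $h^{\circ N}$ is the landing point of a finite
nonempty set of periodic rays \cite[\S18]{Mil}. The map $h^{\circ N}$
permutes them with a \emph{rotation number} $\nu\in\mathbb Q/\mathbb Z$.
\item[(R2)] If a periodic ray lands at a repelling point, then for nearby
polynomials the ray of the same angle lands at the continuation of this
point \cite[Lemma B.1]{GM}.
\item[(R3)] Some logarithm of $(h^{\circ N})'(p)$ lies in the closed disk
of radius $N\log3$ that touches the imaginary axis from the right at
$2\pi i\nu$. This is the Pommerenke--Levin--Yoccoz inequality
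\cite{Hu,Pet}.
\end{itemize}

\begin{lem}\label{l:limit}
Let $h_k\to h$ be monic cubic polynomials with connected Julia sets. Let
$p_k\to p$ be repelling fixed points of $h_k^{\circ N}$ with the same
rotation number $\nu$. Then either $p$ is repelling with rotation number
$\nu$, or $(h^{\circ N})'(p)=e^{2\pi i\nu}$.
\end{lem}

\begin{proof}
If $p$ is repelling, use (R2). Otherwise it is neutral, and the disk in
(R3) meets the imaginary axis only at $2\pi i\nu$.
\end{proof}

From now on, $\Wc$ is a bounded component of $\Fc_\la\sm\Pc_\la$. The
subharmonic functions $f\mapsto\max\{|f^{\circ n}(c)|:f'(c)=0\}$ are
uniformly bounded on $\bd(\Wc)\subset\Pc_\la$, hence on $\Wc$. So all maps
$f\in\Wc$ have connected Julia sets. Their inverse B\"ottcher maps
$\psi_f:\C\sm\ol\disk\to\C\sm K(f)$ depend holomorphically on $f$.

\begin{prop}\label{p:per}
For $f\in\Wc$, every fixed point $p\ne0$ of an iterate $f^{\circ N}$ is
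repelling and has rotation number $0$.
\end{prop}

\begin{proof}
Let $d$ be the least multiplicity of $0$ as a root of $f^{\circ N}(z)-z$
over all $f\in\Fc_\la$. By Lemma~\ref{l:finite}, for all but finitely many
$f$ this multiplicity is $d$ and the other $3^N-d$ roots are simple. Choose
$f_0\in\bd(\Wc)$ with these properties.

If $\la=1$, we also require the fixed point $-b$ of $f_0$, whose multiplier
is $1+b^2$, to be repelling. To see that this is possible, suppose that
$|1+b^2|<1$. A translation conjugates $f_{1,b}$ to a map $g\in\Ac$ whose
only nonzero fixed point is parabolic. The boundary of an invariant
immediate basin contains a fixed point \cite{Pet,Pom}. If $g$ were
potentially renormalizable, its limit basins would contain $\ol{A(g)}$,
contrary to Lemma~\ref{l:neutral}. So $f_{1,b}\in\Pc_1$. Hence $\Wc$ meets
the unbounded domain $\{|1+b^2|>1\}$, and $\bd(\Wc)$ has infinitely many
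points in it.

Take monic $h_k\to f_0$ with $[h_k]\in\phd_3$. Since $J(h_k)$ is a Jordan
curve, all periodic points of $h_k$ except one attracting fixed point are
repelling with rotation number $0$. A fixed point $p\ne0$ of
$f_0^{\circ N}$ is a limit of fixed points $p_k$ of $h_k^{\circ N}$.
Suppose that infinitely many $p_k$ are attracting. Then $p$ is a
non-repelling fixed point of $f_0$, and $0$ is a limit of repelling fixed
points. Lemma~\ref{l:limit} gives $\la=1$, contrary to the choice of $f_0$.
So Lemma~\ref{l:limit} applies to $p_k$. As $p$ is a simple root, it is
repelling with rotation number $0$.

Thus $3^N-d$ rays fixed by $f_0^{\circ N}$ land at distinct repelling
points. By (R2), the same is true for $f\in\Wc$ near $f_0$. The landing
points $\lim_{r\to1}\psi_f(re^{2\pi i\theta})$ of these rays are
holomorphic on $\Wc$ by Montel's theorem, and they stay distinct by
Hurwitz's theorem. Their multipliers have modulus at least $1$ everywhere
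and greater than $1$ somewhere, hence greater than $1$ everywhere. They are
therefore $3^N-d$ nonzero roots of $f^{\circ N}(z)-z$, and there is no room
for others.
\end{proof}

The next lemma shows that a captured critical point forces a nonzero
rotation number.

\begin{lem}\label{l:capture}
Let $h\in\Fc$ have a connected Julia set and a quadratic-like restriction
with connected filled Julia set $K^*\ni0$. Suppose that all periodic points
outside $K^*$ are repelling, and that the critical point $\om\notin K^*$ is
eventually mapped into $K^*$. Then some iterate of $h$ has a fixed point
outside $K^*$ with nonzero rotation number.
\end{lem}

\begin{proof}
Let $K'$ be the other component of $h^{-1}(K^*)$. It has degree one, so
$h^{\circ m}(\om)\in K'$ for some $m\ge1$. Put $F=h^{\circ m}$, and let $Q$
be the component of $F^{-1}(K')$ containing $\om$. Since
$F(K^*\cup K')=K^*$, the sets $Q$, $K'$ and $K^*$ are disjoint, and $h(Q)$
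misses $K^*$.

By (R1), some ray lands on $K^*$. Pulling it back, we find a ray $R$
landing on $h(Q)$. Let $\Sigma$ be the union of $Q$ and the two preimages
of $R$ that land on $Q$. Then $F(\Sigma)$ consists of $K'$ and one ray
landing on $K'$, so $F(\Sigma)\cap\Sigma=\0$. In particular, $\Sigma$
misses the closures of the finitely many $F$-fixed rays.

Join $h(\om)$ to infinity by a simple curve $\gamma$ contained in the union
of $R$ and a small neighborhood of $h(Q)$. Let $\Gamma$ be the component of
$h^{-1}(\gamma)$ through $\om$. If the neighborhood is small enough, then
$\gamma$ misses $K^*$, and $\Gamma$ misses $F(\Gamma)$ and the closures of
the $F$-fixed rays. The curve $\Gamma$ cuts the plane into two domains
$L\supset K^*$ and $T\supset K'$, where $h:T\to\C\sm\gamma$ is a conformal
isomorphism. Near infinity, $T$ is filled by the rays with angles in an arc
$(\al,\al+1/3)$. Since $F(\om)\in K'$, we have $F(\Gamma)\subset T$.

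We count the fixed points of $F$ in $T$. Let $E$ be the closed disk bounded
by a high equipotential. There is a homotopy $\eta_t:\bd(T\cap E)\to E$
from the inclusion to the constant $0$ that keeps $\Gamma\cap E$ in
$\ol L$. Since $F(\Gamma)\subset T$ and $F(\bd(E))\cap E=\0$, we always
have $F(z)\ne\eta_t(z)$. By the argument principle, $F(z)-z$ and $F(z)$
have equally many zeros in $T$. The zeros of $F$ in $T$ correspond under
$h$ to the $3^{m-1}$ zeros of $h^{\circ(m-1)}$, none of which lies on
$\gamma$ because $0\notin F(\Gamma)$. So $F$ has $3^{m-1}$ fixed points in
$T$. They are repelling, hence distinct.

An $F$-fixed ray landing in $T$ has an angle $\theta\in(\al,\al+1/3)$ with
$(3^m-1)\theta\in\mathbb Z$. Since $F(\Gamma)\subset T$, the fractional
part $s$ of $(3^m-1)\al$ lies in $(0,1/3)$. The interval
$(s,\,s+3^{m-1}-1/3)$ contains only $3^{m-1}-1$ integers. So some fixed
point in $T$ is not the landing point of an $F$-fixed ray.
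\end{proof}

\begin{prop}\label{p:queer}
The component $\Wc$ is of queer type.
\end{prop}

\begin{proof}
Fix $f\in\Wc$, and let $P$ be given by Lemma~\ref{l:petal}. By
Proposition~\ref{p:per}, every orbit in the interior of $K(f)$ enters $P$.

\emph{The critical point.} Suppose that $\om_2(f)\notin J(f)$. Then, for
all $\eps$ in some interval $(0,\eps_0]$, the point $\om_2(f_\eps)$ lies
outside $A(f_\eps)$ but is eventually mapped into it. So $f_\eps$ is
hyperbolic with connected Julia set, and $0$ is its only non-repelling
cycle. By hyperbolicity, $\ol{A(f_\eps)}$ is a closed Jordan disk. It
misses the second critical value, so Theorem B applies to it.

Lemma~\ref{l:capture} now gives a fixed point of some
$f_{\eps_0}^{\circ m}$ with rotation number $\nu\ne0$. It continues to a
repelling fixed point $p_\eps$ of $f_\eps^{\circ m}$ for all
$\eps\in(0,\eps_0]$, with the same $\nu$ by (R2). Let $p$ be a limit point
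of $p_\eps$ as $\eps\to0$. By Lemma~\ref{l:limit} and
Proposition~\ref{p:per}, we have $p=0$ and $\la^m=e^{2\pi i\nu}\ne1$. Then
$0$ is a simple fixed point of $f^{\circ m}$, although it is the limit of
two distinct fixed points $0$ and $p_\eps$. This contradiction shows that
$\om_2(f)\in J(f)$ for all $f\in\Wc$.

\emph{The line field.} Let $D\subset\Wc$ be a small disk around $f$. Along
a sequence $\eps\to0$, the maps $\Phi_{\eps,h}\circ\Phi_{\eps,f}^{-1}(z)$
converge to a map $H_h(z)$, holomorphic in $(z,h)\in P\times D$. We have
$H_f=\mathrm{id}$ and $H_h\circ f=h\circ H_h$. By Hurwitz's theorem in the
variable $h$, each $H_h$ is injective, and it takes points outside the
orbit of $\om_1(f)$ to points outside the orbit of $\om_1(h)$. The open set
$H_h(P)\subset K(h)$ also misses the orbit of $\om_2(h)$, which lies in
$J(h)$.

Let $z$ be an interior point of $K(f)$ outside the countable grand orbit of
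$\om_1(f)$, and let $f^{\circ n}(z)\in P$. Then $H_h(f^{\circ n}(z))$ is
never a critical value of $h^{\circ n}$. So it has a unique preimage
$H_h(z)$ under $h^{\circ n}$ that is holomorphic in $h\in D$ and equals $z$
at $h=f$. By uniqueness of lifts, $H_h$ remains well defined and injective.
Outside $K(f)$, put $H_h=\psi_h\circ\psi_f^{-1}$.

We have built a holomorphic motion of a dense subset of $\C$. By the
$\la$-lemma \cite{MSS}, such a motion extends to a family of quasiconformal
homeomorphisms of $\C$. The extension $H_h$ conjugates $f$ to $h$. It is
conformal off $J(f)$, since $h^{\circ n}\circ H_h=H_h\circ f^{\circ n}$ is
holomorphic on $f^{-n}(P)$. Choose $h$ not affinely conjugate to $f$. The
Beltrami coefficient of $H_h$ is then nonzero on a subset of $J(f)$ of
positive area, and it defines an invariant line field.
\end{proof}

The last lemma serves only to pass from $Y$ to $X(f)$ in case (b).

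\begin{lem}\label{l:X}
If $f\in\Wc$ and $X=X(f)$ is a continuum not containing $\om_2(f)$, then
$f$ is immediately renormalizable.
\end{lem}

\begin{proof}
We have $\la\ne0$, since otherwise $X\subset\{0\}$. By
Proposition~\ref{p:per}, $\om_1(f)$ is not periodic. So its backward orbit
accumulates only on $J(f)$, and $X\subset J(f)$. Also, $Z_n(f)$ contains no
critical value for large $n$. For a deformation $\zeta$ of a point of this
set, $g^{-1}(\zeta(g))$ has three holomorphic branches near $f$. As in
Subsection~\ref{ss:princ}, the same two of them lie in $A(g)$ for all
nearby $g\in\Ac$. Thus $f$ maps $Z_{n+1}(f)$ two-to-one onto $Z_n(f)$, and
$X$ is doubling.

Consequently $v=f(\om_2(f))\notin X$. Since $v\in J(f)$, also
$v\notin\thu(X)$. By the first step in the proof of Theorem B, $\thu(X)$ is
invariant and contains $\om_1(f)$. A Fatou orbit can converge to a cycle in
$X$ only if this cycle is the parabolic point $0$. It then visits a
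parabolic basin that contains a critical point, necessarily $\om_1(f)$.
This basin lies in $\thu(X)$ because $X\subset J(f)$. So $(*)$ holds, and
Theorem B applies.

It remains to see that $0\in\thu(X)$. Otherwise, by
Proposition~\ref{p:per}, the two fixed points of the quadratic-like map are
distinct landing points of fixed rays. By Lindel\"of's theorem, these rays
give two distinct fixed points of the circle map in the proof of Theorem B.
But an expanding circle map of degree two has only one.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (1) is Corollary~\ref{c:unb}. A bounded component is of queer type by
Proposition~\ref{p:queer}. Let $f$ lie in it, and put $v=f(\om_2(f))$.

If $v\notin\thu(Y)$, then $f$ is immediately renormalizable with filled
Julia set $\thu(Y)$, by Corollary~\ref{c:crit}. By Lemma~\ref{l:capture}
and Proposition~\ref{p:per}, the orbit of $\om_2(f)$ avoids this set. This
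is case (a).

If $v\in\thu(Y)$, then $f$ is not immediately renormalizable, by
Corollary~\ref{c:crit}. Since $v\in J(f)$ and $\thu(Y)\subset K(f)$, we have
$v\in Y$. The preimages of $v$ are $\om_2(f)$ and one simple point, so
$\om_2(f)\in Y$ because $Y$ is doubling. With Lemma~\ref{l:X}, this is case
(b).

Finally, by the Straightening Theorem \cite{DH}, a quadratic-like
restriction around $0$ is conjugate to a quadratic polynomial by a
quasiconformal map that is conformal almost everywhere on its filled Julia
set. If $|\la|<1$, this map is conformal near $0$. If $|\la|=1$, we use
Naishul's theorem \cite{Nai}: the multiplier of a neutral fixed point is
invariant under orientation preserving topological conjugacy. In both cases
the quadratic polynomial has a fixed point of multiplier $\la$, so it is
affinely conjugate to $\la z+z^2$.
\end{proof}

Since all bounded components are of queer type, alternative (2) of
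Theorem~\ref{t:old} is not needed. What it asserts also follows. In a
bounded component, only $\om_1(f)$ could fall into a Siegel disk. This is
impossible for an immediately renormalizable $f$, because the critical
point of a Siegel polynomial $\la z+z^2$ lies in its Julia set.

\begin{thebibliography}{BFMOT13}

\bibitem[BCOT21]{bcot} A. Blokh, A. Ch\'eritat, L. Oversteegen, V. Timorin,
\emph{Location of Siegel capture polynomials in parameter spaces},
Nonlinearity \textbf{34} (2021); arXiv:1809.02586.

\bibitem[BFMOT13]{bfmot} A. Blokh, R. Fokkink, J. Mayer, L. Oversteegen,
E. Tymchatyn, \emph{Fixed point theorems for plane continua with
applications}, Mem. Amer. Math. Soc. \textbf{224} (2013), no. 1053.

\bibitem[BOPT14]{bopt14} A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{The main cubioid}, Nonlinearity \textbf{27} (2014), 1879--1897.

\bibitem[BOPT16]{bopt16} A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
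\emph{Quadratic-like dynamics of cubic polynomials}, Commun. Math. Phys.
\textbf{341} (2016), 733--749. Numbering follows arXiv:1305.5799, revision
of November 30, 2015.

\bibitem[BOPT18]{bopt18} A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{Complementary components to the cubic Principal Hyperbolic Domain},
Proc. Amer. Math. Soc. \textbf{146} (2018), no. 11; arXiv:1411.2535.

\bibitem[BuHe01]{BH} X. Buff, C. Henriksen, \emph{Julia sets in parameter
spaces}, Commun. Math. Phys. \textbf{220} (2001), 333--375.

\bibitem[DH85]{DH} A. Douady, J. Hubbard, \emph{On the dynamics of
polynomial-like mappings}, Ann. Sci. \'Ec. Norm. Sup. \textbf{18} (1985),
287--343.

\bibitem[GM93]{GM} L. Goldberg, J. Milnor, \emph{Fixed points of polynomial
maps. Part II. Fixed point portraits}, Ann. Sci. \'Ec. Norm. Sup.
\textbf{26} (1993), 51--98.

\bibitem[Hub93]{Hu} J. Hubbard, \emph{Local connectivity of Julia sets and
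bifurcation loci: three theorems of J.-C. Yoccoz}, in: Topological Methods
in Modern Mathematics, Publish or Perish (1993).

\bibitem[Lev25]{Lev} G. Levin, \emph{Polynomial-like dynamics of analytic
maps}, arXiv:2508.17308 (2025).

\bibitem[Ma\~n85]{Ma} R. Ma\~n\'e, \emph{Hyperbolicity, sinks and measure
in one dimensional dynamics}, Commun. Math. Phys. \textbf{100} (1985),
495--524.

\bibitem[MSS83]{MSS} R. Ma\~n\'e, P. Sad, D. Sullivan, \emph{On the
dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup. \textbf{16} (1983),
193--217.

\bibitem[Mil06]{Mil} J. Milnor, \emph{Dynamics in One Complex Variable},
3rd ed., Princeton University Press, 2006.

\bibitem[Nai82]{Nai} V. Naishul, \emph{Topological invariants of analytic
and area-preserving mappings and their application to analytic differential
equations in $\C^2$ and $\C P^2$}, Trudy Moskov. Mat. Obshch. \textbf{44}
(1982), 235--245.

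\bibitem[Pet93]{Pet} C. Petersen, \emph{On the Pommerenke--Levin--Yoccoz
inequality}, Ergod. Th. Dynam. Sys. \textbf{13} (1993), 785--806.

\bibitem[PeTa09]{PT} C. Petersen, Tan Lei, \emph{Analytic coordinates
recording cubic dynamics}, in: Complex Dynamics, Families and Friends,
A K Peters (2009).

\bibitem[Pom86]{Pom} Ch. Pommerenke, \emph{On conformal mapping and
iteration of rational functions}, Complex Variables Theory Appl. \textbf{5}
(1986), 117--126.

\bibitem[Shi87]{Shi} M. Shishikura, \emph{On the quasiconformal surgery of
rational functions}, Ann. Sci. \'Ec. Norm. Sup. \textbf{20} (1987), 1--29.

\bibitem[Zak99]{Z} S. Zakeri, \emph{Dynamics of cubic Siegel polynomials},
Commun. Math. Phys. \textbf{206} (1999), 185--233.

\end{thebibliography}
\end{document}
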